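\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cR{\mathcal R}
\def\cH{\mathcal H}
\def\cT{\mathcal T}
\def\cK{\mathcal K}
\def\eps{\varepsilon}
\def\NW{\mathrm{NW}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Baire category of Pesin sets]{The Baire category of Pesin sets and rigidity of smooth diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a $C^{1+\alpha}$ diffeomorphism $f$ of a closed connected manifold, we study the Baire category of its Pesin set, that is, the set of Lyapunov--Perron regular points with nonzero exponents. We prove that the Pesin set of every $C^\infty$ surface diffeomorphism is meager, unless the map is smoothly conjugate to a linear Anosov automorphism. The same dichotomy, with a $C^1$ conjugacy, holds in class $C^{1+\alpha}$ in the absence of wandering points. In arbitrary dimension, suppose that $f$ preserves volume and either satisfies an orientability condition at its periodic points or is exponentially mixing. Then the Pesin set is meager, unless $f$ is Anosov and its derivative cocycle is completely regular.
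\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Nonuniform hyperbolicity theory takes place on the \emph{Pesin set} $\cH$ of a diffeomorphism: the set of Lyapunov--Perron regular points all of whose exponents are nonzero. This set can be very large in the sense of measure. For instance, every closed surface carries a diffeomorphism for which $\cH$ has full area \cite{Kat79}. Our purpose is to find out when it can also be large in the sense of Baire category.

Bochi, Pesin and Sarig \cite{BPS} put forward the principle that the set $\cR$ of regular points is meager unless a rigid structure is responsible. They confirmed it for continuous cocycles over minimal maps and for H\"older cocycles over transitive Anosov diffeomorphisms. In both cases, either $\cR$ is meager or the cocycle is \emph{completely regular}: all points are regular and have the same spectrum. Earlier results in this direction concern maps with exponential specification \cite{Tian}, $C^1$-generic diffeomorphisms \cite{ABC}, and Anosov maps all of whose points are regular \cite{MdL}. For a nonuniformly hyperbolic map, the criterion of \cite{BPS} shows that $\cR$ is meager if two periodic orbits with dense stable sets have different spectra. It does not say what happens otherwise.

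Here we identify the rigid structure for derivative cocycles. Uniform hyperbolicity is not assumed: it is part of the conclusion.

On surfaces, the answer for $C^\infty$ maps needs no dynamical hypothesis (Theorem~\ref{t.surfaces}). \emph{The regular points with a nonzero exponent form a meager set, unless the map is smoothly conjugate to a linear Anosov automorphism of the torus.} In class $C^{1+\alpha}$ the same is true of the nonwandering regular points, with a $C^1$ conjugacy. This covers all transitive maps and all area-preserving maps.

In arbitrary dimension we consider volume-preserving maps (Theorem~\ref{t.higher}). \emph{The Pesin set is meager, unless the map is Anosov and its derivative is completely regular}, provided that one of two conditions holds. The first is that, after taking an iterate and a finite cover, no periodic point reverses the orientation of its unstable space. This is automatic for holomorphic maps. The second is exponential mixing. We do not know whether these conditions can be dropped when the dimension is at least $3$; see Section~\ref{s.discussion}.

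A non-meager Pesin set contains a dense subset of an open set on which Pesin's estimates hold uniformly. From there it is not hard to build an open invariant set $\Omega$ with a continuous hyperbolic splitting and constant periodic data (Section~\ref{s.open}). The difficulty is that $\Omega$ may be noncompact, and hyperbolicity may degenerate slowly towards its boundary. The results that derive uniformity from constant periodic data \cite{DG} or from pointwise hyperbolicity \cite{Mane,HPS} start from a compact invariant set on which the hypotheses hold throughout, and so they do not apply. Neither do periodic data in $\Omega$ suffice. Blowing up a fixed point of a linear Anosov map of $\mathbb T^2$ produces a non-Anosov diffeomorphism whose periodic orbits off the exceptional circle all have the same spectrum.

We have two arguments for the compactness of $\Omega$. On surfaces, we show that $\Omega$ carries a flat metric and that this metric is complete (Section~\ref{s.surfaces}). Anosov maps of open surfaces were studied in \cite{BD,UY}; there a complete hyperbolic structure is given, whereas here it has to be produced. In higher dimension, we use the finite dimensionality of the cohomology of the ambient manifold to show that certain correlations almost satisfy a linear recurrence. This forces orbits to return quickly from the boundary of $\Omega$ (Section~\ref{s.higher}). The link between hyperbolicity and cohomology goes back to Ruelle and Sullivan \cite{RS}. It was used to compute the decay of correlations of Anosov and pseudo-Anosov maps in \cite{FGL,Forni,BKL,Galli}.

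\section{Preliminaries}

Throughout, $f$ is a $C^{1+\alpha}$ diffeomorphism of a closed connected Riemannian manifold $M$ of dimension $d$. We denote the volume by $m$, the nonwandering set by $\NW(f)$, and the orbit of $p$ by $O(p)$. The letter $c$ stands for positive constants that may change from line to line. To compare derivatives at different points, we embed $M$ in a Euclidean space and extend $Df^n_x$ by zero on the normal space. Then there is $\Lambda>1$ that bounds the Lipschitz constants of $f^{\pm1}$ and satisfies
\begin{equation}\label{e.Lambda}
\|Df^n_x-Df^n_y\|\le \Lambda^{|n|}d(x,y)^\alpha \qquad (n\ne0).
\end{equation}

\subsection{Regular points}

A point $x$ is \emph{regular} if there is a splitting $T_xM=\bigoplus E_i$ with two properties. First, $\frac1n\log|Df^nv|$ converges as $n\to\pm\infty$, uniformly over unit vectors $v\in E_i$, to a number depending only on $i$. Second, the angles between the iterates of complementary sums of the $E_i$ decay subexponentially. The limits, repeated according to multiplicity, form the \emph{spectrum} $\chi=(\chi_1\ge\dots\ge\chi_d)$ of $x$. We use the maximum norm for spectra.

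Let $\cR$ be the set of regular points. Let $\cH_u\subset\cR$ consist of those with $u$ positive and $d-u$ negative exponents, and let $\cH\coloneqq\bigcup_u\cH_u$. We will use the following result, applied to the tangent bundle.

\begin{theorem}[{\cite[Theorem~4.8]{BPS}}]\label{t.BPS}
If $f$ is a transitive $C^{1+\alpha}$ Anosov diffeomorphism and $\cR$ is not meager, then $Df$ is completely regular.
\end{theorem}

\subsection{Pesin blocks}

Given a spectrum $\chi$, let $D\coloneqq\diag(e^{\chi_1},\dots,e^{\chi_d})$. For $\eps>0$ and $C\ge1$, the \emph{block} $P(\chi,\eps,C)$ is the set of points $x$ that admit an isomorphism $L_0\colon\R^d\to T_xM$ such that
\begin{equation}\label{e.frame}
L_n\coloneqq Df^n_x\,L_0\,D^{-n}\quad\text{satisfies}\quad \|L_n^{\pm1}\|\le Ce^{\eps|n|}\quad\text{for all }n\in\Z.
\end{equation}
We call $(L_n)$ a \emph{tempered frame}. The following facts are immediate.
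\begin{itemize}
\item Blocks are closed, and $f^k(P(\chi,\eps,C))\subset P(\chi,\eps,Ce^{\eps|k|})$.
\item For every $\eps$, a regular point with spectrum $\chi$ lies in some $P(\chi,\eps,C)$.
\item $P(\chi,\eps,C)\subset P(\chi',\eps+|\chi-\chi'|,C)$.
\item If $P(\chi,\eps,C)$ meets $P(\chi',\eps',C')$, then $|\chi-\chi'|\le\eps+\eps'$. To see this, look at the singular values of $Df^n$.
\end{itemize}

Suppose now that $\chi$ is \emph{hyperbolic}, with $u\ge1$ positive entries and $s=d-u\ge1$ negative entries. Put
\[
\lambda\coloneqq\min_i|\chi_i|,\qquad h\coloneqq\chi_1+\dots+\chi_u .
\]
If $\eps<\lambda$, then $E^u(x)\coloneqq L_0(\R^u\times0)$ and $E^s(x)\coloneqq L_0(0\times\R^s)$ consist of the vectors with bounded backward and forward orbits, respectively. So they do not depend on the frame. Let $g^u\coloneqq\log|\det Df|_{E^u}|$ and $g^s\coloneqq\log|\det Df|_{E^s}|$.

\begin{lemma}\label{l.holder}
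There is $\alpha'>0$ such that, if $\eps\le\lambda/2$, then $E^u$, $E^s$, $g^u$, $g^s$ are $\alpha'$-H\"older on $P(\chi,\eps,C)$ with constant $cC^4$.
\end{lemma}

\begin{proof}
This is the usual argument (compare \cite[Section~5.3]{BP}). Let $x\neq y$ be nearby points of the block and $v\in E^s(x)$ a unit vector. Take the largest $n$ with $\Lambda^nd(x,y)^\alpha\le1$. Then $|Df^n_yv|\le C^2+1$ by \eqref{e.Lambda}. On the other hand, $|Df_y^nv|\ge C^{-2}e^{\lambda n/2}|v^u|$, where $v^u$ is the $E^u(y)$-component of the projection of $v$ to $T_yM$. So $|v^u|\le cC^4d(x,y)^{\alpha'}$. The case of $E^u$ is symmetric, and the claims about $g^u$, $g^s$ follow.
\end{proof}

\subsection{Invariant manifolds and the closing lemma}

We collect three standard results. They are often stated for the blocks of a hyperbolic measure, but their proofs use only the inequalities \eqref{e.frame}. See \cite[Chapters~7 and 8]{BP} for the first two and \cite{Kat80,KM} for the third.

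\begin{proposition}\label{p.pesin}
Let $\chi$ be hyperbolic. There are $\eps_0\in(0,\lambda/2)$ and $A>1$ such that the following hold for every block $P=P(\chi,\eps_0,C)$.
\begin{enumerate}
\item\label{i.manifolds} For $x\in P$, the set
\[
W^s(x)\coloneqq\{z:\limsup_{n\to+\infty}\tfrac1n\log d(f^nx,f^nz)\le-\lambda/2\}
\]
is an injectively immersed $C^1$ manifold of dimension $s$, whose tangent vectors have bounded forward orbits. If $r\le(2C)^{-A}$, then the intrinsic ball $W^s_r(x)$ is an embedded disc that depends continuously on $x\in P$ in the $C^1$ topology, and
\[
d(f^nx,f^nz)\le(2C)^A\,r\,e^{-\lambda n/2}\qquad(z\in W^s_r(x),\ n\ge0).
\]
Symmetric statements hold for $W^u$.
\item\label{i.ac} The local stable and unstable holonomies on $P$ are absolutely continuous. If the stable holonomy between two local unstable manifolds takes $x\in P$ to $z\in P$, then its Jacobian at $x$ is $\exp\sum_{k\ge0}\big(g^u(f^kx)-g^u(f^kz)\big)$.
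\item\label{i.closing} For every $\eta>0$ there is $\eta'>0$ with this property. If $x,f^Nx\in P$ with $N\ge1$ and $d(x,f^Nx)<\eta'$, then there is $p=f^Np$ such that
\[
d(f^ix,f^ip)\le\eta\, e^{-\lambda\min(i,N-i)/2}\qquad(0\le i\le N).
\]
\end{enumerate}
\end{proposition}

In particular, the local stable and unstable manifolds form two transverse continuous foliations of the interior of $P$. Each interior point has a neighborhood that is a \emph{product box} for these foliations.

\section{Non-meager sets of regular points}\label{s.open}

\subsection{Blocks with nonempty interior}

\begin{lemma}\label{l.baire}
Let $Z\subset\cR$ be a non-meager set of points whose spectra lie in a closed set $S$. Then there are $\chi\in S$ and open balls $U_1\supset U_2\supset\cdots$ contained in $\overline Z$ such that
\begin{equation}\label{e.nested}
U_j\subset P(\chi,2/j,C_j)\quad\text{for some constants }C_j .
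\end{equation}
Furthermore, $\chi_1+\dots+\chi_d=0$.
\end{lemma}

\begin{proof}
Remove from $M$ all open sets in which $Z$ is meager. What remains is closed and non-meager, so it contains a ball $U_0$. Thus $Z$ is non-meager in each nonempty open subset of $U_0$, and $U_0\subset\overline Z$.

Suppose $U_{j-1}$ has been chosen. The set $Z\cap U_{j-1}$ is covered by countably many blocks $P(\chi',1/j,C)$ with $\chi'\in S$. Blocks are closed, so one of them, say $P(\chi^j,1/j,C_j)$, contains a ball $U_j\subset U_{j-1}$. Since $|\chi^j-\chi^k|\le1/j+1/k$, the $\chi^j$ converge to some $\chi\in S$ with $|\chi^j-\chi|\le 1/j$. This gives \eqref{e.nested}.

Finally, $m(M)\ge m(f^nU_j)\ge c_j\exp\big(n\sum_i\chi_i-2d|n|/j\big)$ for all $n\in\Z$ and all $j$, with $c_j>0$. So $\sum_i\chi_i=0$.
\end{proof}

\subsection{An open homoclinic class}\label{ss.Omega}

In this subsection we make the following assumption.
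\begin{equation}\tag{$*$}\label{e.star}
\parbox{0.85\textwidth}{The spectrum $\chi$ is hyperbolic and has zero sum, and there are nested balls $U_j\subset\NW(f)$ satisfying \eqref{e.nested}.}
\end{equation}
Fix $\eps\in(0,\eps_0]$, small in terms of $f$ and $\chi$. We require $8\eps<\alpha'\lambda$ now, and we will add two similar conditions in Section~\ref{s.surfaces}. Write $P(C)\coloneqq P(\chi,\eps,C)$.

Let $G$ be the set of points that have a neighborhood contained in $\NW(f)\cap P(C)$ for some $C$. This set is open and invariant. For all large $j$, the balls $U_j$ lie in one connected component $\Omega_0$ of $G$. Define
\[
\Omega\coloneqq\bigcup_{n\in\Z}f^n(\Omega_0).
\]
The splitting $E^u\oplus E^s$ is continuous on $\Omega$, and each compact subset of $\Omega$ lies in a single block $P(C)$.

\begin{proposition}\label{p.Omega}
Assume \eqref{e.star}. Then:
\begin{enumerate}
\item\label{i.dense} Periodic points are dense in $\Omega$, and $f|_\Omega$ is topologically transitive. If $p\in\Omega$ is periodic, then $W^s(O(p))$ and $W^u(O(p))$ are dense subsets of $\Omega$.
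\item\label{i.livsic} There are continuous functions $\varphi^u,\varphi^s\colon\Omega\to\R$ such that
\[
g^u-h=\varphi^u\circ f-\varphi^u,\qquad g^s+h=\varphi^s\circ f-\varphi^s .
\]
\item\label{i.ergodic} If $f$ preserves $m$, then $m|_\Omega$ is ergodic.
\end{enumerate}
\end{proposition}

\begin{proof}
(\ref{i.dense}) Points of $\Omega$ are nonwandering and interior to blocks, so the closing lemma shows that periodic points are dense. These periodic points lie in blocks, and hence are hyperbolic with unstable dimension $u$. Two of them in a common product box are homoclinically related. Since $\Omega_0$ is connected, all periodic orbits in $\Omega$ are homoclinically related. The inclination lemma gives the density of the invariant manifolds and transitivity. The invariant manifolds are contained in $\Omega$ because $\Omega$ is open and invariant.

(\ref{i.livsic}) Let $p\in\Omega$ be periodic. For each large $j$, take $z\in W^s(O(p))\cap U_j$. The Birkhoff averages of $g^u$ at $z$ converge to the mean of $g^u$ on $O(p)$. By \eqref{e.nested}, the limit is within $2d/j$ of $h$. So this mean equals $h$.

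We now follow Liv\v{s}ic's argument. Take $y$ whose forward orbit is dense in $\Omega$, and set $\varphi^u(f^ny)\coloneqq\sum_{i<n}(g^u(f^iy)-h)$. Let $x$ and $f^Nx$ be points of this orbit that are very close to a given point of $\Omega$. Proposition~\ref{p.pesin}(\ref{i.closing}) gives a periodic point $p$, and $x,f^Nx,p$ lie in a block $P(C)$ that depends only on the given point. With $i_*\coloneqq\min(i,N-i)$, both $f^ix$ and $f^ip$ lie in $P(Ce^{\eps i_*})$. By Lemma~\ref{l.holder},
\begin{equation}\label{e.shadow}
d\big(E^u(f^ix),E^u(f^ip)\big)+|g^u(f^ix)-g^u(f^ip)|\le c\,C^4\eta^{\alpha'}e^{-(\alpha'\lambda/2-4\eps)i_*}.
\end{equation}
Summing over $i$, we get $|\varphi^u(f^Nx)-\varphi^u(x)|\le cC^4\eta^{\alpha'}$. So $\varphi^u$ extends continuously to $\Omega$. The function $\varphi^s$ is constructed in the same way.

(\ref{i.ergodic}) By the Hopf argument and absolute continuity, the Birkhoff limit of a continuous function is almost everywhere constant on each product box. Hence it is almost everywhere constant on the connected set $\Omega_0$, and so on $\Omega$.
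\end{proof}

\section{Diffeomorphisms of surfaces}\label{s.surfaces}

\begin{theorem}\label{t.surfaces}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a closed connected surface. Let $\cR^*$ be the set of regular points with at least one nonzero exponent.
\begin{enumerate}
\item\label{i.holder_case} Either $\cR^*\cap\NW(f)$ is meager, or $f$ is $C^1$-conjugate to a linear Anosov automorphism of $\mathbb T^2$.
\item\label{i.smooth_case} If $f$ is $C^\infty$, then either $\cR^*$ is meager, or $f$ is $C^\infty$-conjugate to a linear Anosov automorphism of $\mathbb T^2$.
\end{enumerate}
\end{theorem}

In the second alternative of either statement we have $\cR^*=\cH=M$. In Sections~\ref{ss.flat} and \ref{ss.complete} we assume \eqref{e.star} with $d=2$, so that $\chi=(\lambda,-\lambda)$ and $h=\lambda$.

\subsection{A flat structure}\label{ss.flat}

Let $e^u\in E^u$ and $e^s\in E^s$ be the vector fields on $\Omega$, defined up to sign, whose lengths are $\exp\varphi^u$ and $\exp\varphi^s$. Then
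\[
Df\,e^u=\pm e^{\lambda}\,e^u,\qquad Df\,e^s=\pm e^{-\lambda}\,e^s .
\]
Let $F(x)\colon\R^2\to T_xM$ have columns $e^u(x)$ and $e^s(x)$. A tempered frame at $x$ differs from $F(x)$ by a diagonal matrix. Therefore, for each compact set $K\subset\Omega$ there is $C_K\geq 1$ such that
\begin{equation}\label{e.Ftempered}
\|F(f^nx)^{\pm1}\|\le C_Ke^{\eps|n|}\qquad(x\in K,\ n\in\Z).
\end{equation}
We call \emph{flat} the metric on $\Omega$ for which $(e^u,e^s)$ is orthonormal. A \emph{stable segment} is a compact arc in a leaf of the stable foliation of $\Omega$; unstable segments are defined likewise.

\begin{lemma}\label{l.asymptotic}
Let $\varphi$ be one of the functions $\log|e^u|$, $\log|e^s|$, $\log|\det F|$. If $x$ and $z$ lie on a stable segment, then $\varphi(f^nz)-\varphi(f^nx)\to0$ as $n\to+\infty$.
\end{lemma}

\begin{proof}
We may assume that $x$ and $z$ lie on one plaque of a product box. Up to an additive constant, $\varphi\circ f-\varphi$ equals $g$, where $g$ is $g^u$, $g^s$ or $\log|\det Df|$, respectively. So the sequence converges to
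\begin{equation}\label{e.series}
\varphi(z)-\varphi(x)+\sum_{k\ge0}\big(g(f^kz)-g(f^kx)\big).
\end{equation}
By Lemma~\ref{l.holder}, the series converges uniformly in the box, so \eqref{e.series} is continuous in $(x,z)$. It vanishes if the plaque lies in the stable manifold of a periodic orbit of $\Omega$, since $\varphi$ is continuous near that orbit. Such plaques are dense.
\end{proof}

By the vanishing of \eqref{e.series} and Proposition~\ref{p.pesin}(\ref{i.ac}), the Jacobian of the stable holonomy from $x$ to $z$ is $|e^u(z)|/|e^u(x)|$. That is, stable holonomies preserve the flat length of unstable segments. The symmetric statement also holds. Hence each product box has a parametrization $\Phi(a,b)$ with $\partial_a\Phi=e^u$ and $\partial_b\Phi=e^s$, and such a parametrization is a $C^1$ diffeomorphism.

The changes of coordinates have the form $(a,b)\mapsto(\pm a+a_0,\pm b+b_0)$. So $\Omega$ is a locally Euclidean surface. In these coordinates $f$ is affine, with linear part $\diag(\pm e^\lambda,\pm e^{-\lambda})$.

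\subsection{Completeness of the flat metric}\label{ss.complete}

The first lemma is a version of Levinson's theorem on asymptotic integration \cite{Lev}. It transfers a tempered frame along a local stable manifold \emph{without increasing $\eps$}. Here we identify nearby tangent spaces by parallel transport. Put $\kappa\coloneqq\alpha\lambda/4$, and require $3\eps\le\kappa$.

\begin{lemma}\label{l.levinson}
There is $A'\ge A+1$, independent of $\eps$, with the following property. Let $\rho(C)\coloneqq(2C)^{-A'}$, let $x\in P(C)$ have tempered frame $(L_n)$, and let $z\in W^s_{\rho(C)}(x)$. Then there are isomorphisms $L_n'=Df^n_zL_0'D^{-n}$, $n\ge0$, such that
\[
L_n'=L_n(\mathrm{Id}+Y_n),\qquad\|Y_n\|\le\tfrac1{10}C^{-2}e^{-\kappa n}.
\]
\end{lemma}

\begin{proof}
Write $L_{n+1}^{-1}Df_{f^nz}L_n=D+R_n$. By Proposition~\ref{p.pesin}(\ref{i.manifolds}),
\[
\|R_n\|\le\theta e^{-\kappa n},\qquad\text{where }\theta=cC^2(2C)^{\alpha(A-A')}.
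\]
The equation to be solved is
\[
Y_{n+1}=DY_nD^{-1}+R_n(\mathrm{Id}+Y_n)D^{-1}.
\]
Conjugation by $D$ multiplies the lower left entry by $e^{-2\lambda}$, and each of the other entries by $1$ or $e^{2\lambda}$. Solve for the lower left entry by summing forward from $n=0$, with initial value $0$. Solve for the others by summing backward from $+\infty$. This yields an affine fixed point problem in the norm $\sup_ne^{\kappa n}\|Y_n\|$, whose constant term and linear part both have norm at most $c\theta$. If $A'$ is large, it has a solution that satisfies the stated bound.
\end{proof}

Note that $|L_n'v|/|L_nv|$ (for $v\neq0$) and $|\det L_n'/\det L_n|$ lie in $[\frac12,2]$ and tend to $1$. Our last requirement on $\eps$ is $(A'+1)\eps<\lambda$.

\begin{lemma}\label{l.segment}
Let $K\subset\Omega$ be compact and $\ell>0$. For every large $n$, putting $C\coloneqq C_Ke^{\eps n}$, there is $c>0$ with this property. If $z$ is joined to $x\in K$ by a stable segment of flat length at most $\ell$, then
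\[
f^nz\in W^s_{\rho(C)/2}(f^nx),\qquad |e^s(z)|\le c,\qquad|\det F(z)|\ge1/c .
\]
\end{lemma}

\begin{proof}
Let $w\coloneqq f^nx$. By \eqref{e.Ftempered}, with suitable signs, $L_k\coloneqq F(f^kw)$ is a tempered frame at $w$ with constant $C$. The image under $f^n$ of the given segment starts at $w$ and has flat length at most $\ell e^{-\lambda n}$.

Let $z'$ be a point of this image at Riemannian distance at most $\rho(C)$ from $w$ along it. Let $(L'_k)$ be given by Lemma~\ref{l.levinson} at $z'$. The second column of $L_0'$ has bounded forward orbit, so $e^s(z')$ is equal to $t$ times this column for some $t$. Then $|e^s(f^kz')|/|e^s(f^kw)|\to|t|$, and Lemma~\ref{l.asymptotic} gives $|t|=1$. In the same way, $|\det F(z')|=|\det L_0'|$. Hence
\[
|e^s(z')|\le2C,\qquad|\det F(z')|\ge\tfrac12C^{-2}.
\]

It follows that the portion of the image segment formed by such points $z'$ has Riemannian length at most $2C\ell e^{-\lambda n}$. For large $n$ this is less than $\rho(C)/2$. So this portion is the whole segment. The two bounds at $z$ follow by applying $Df^{-n}$.
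\end{proof}

\begin{proposition}\label{p.complete}
The flat metric on $\Omega_0$ is complete.
\end{proposition}

\begin{proof}
Take a periodic point $p\in\Omega_0$, and let $\Phi$ be the exponential map of the flat metric at $p$, in the coordinates $(a,b)$. By the Hopf--Rinow theorem, it suffices to show that $\Phi$ is defined on all of $\R^2$. It is defined on the two axes: they parametrize $W^u(p)$ and $W^s(p)$, whose branches lie in $\Omega_0$ and have infinite flat length by scaling.

Consider a half-open rectangle with a corner at the origin, say $Q=[0,a_0)\times[0,b_0)$, on which $\Phi$ is defined. We claim that the closure of $\Phi(Q)$ in $M$ is contained in $\Omega_0$. If so, then all points of $\Phi(Q)$ are centers of Euclidean discs of a uniform radius, and $\Phi$ extends to a neighborhood of $\overline Q$. Considering the largest rectangle of each given shape on which $\Phi$ is defined, we conclude that $\Phi$ is defined everywhere. So let
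\[
y=\lim z_k,\qquad z_k=\Phi(a_k,b_k),\quad(a_k,b_k)\in Q .
\]
Since $\Omega_0$ is a component of the open set $G$, we only need to show that $y\in G$.

\smallskip
\emph{Step 1: two transverse arcs through $y$.}
Fix $\ell>\max(a_0,b_0)$, and let
\[
I\coloneqq\Phi([-\ell,\ell]\times\{0\}),\qquad J\coloneqq\Phi(\{0\}\times[-\ell,\ell]),\qquad K\coloneqq I\cup J.
\]
Choose $n$ and $C$ as in Lemma~\ref{l.segment}, for both $f$ and $f^{-1}$, and let $\rho\coloneqq\rho(C)$. Consider the two continuous families of $C^1$ arcs
\[
\Gamma^s(x)\coloneqq f^{-n}W^s_\rho(f^nx)\quad(x\in I),\qquad \Gamma^u(x')\coloneqq f^{n}W^u_\rho(f^{-n}x')\quad(x'\in J).
\]
The point $z_k$ is joined to $\Phi(a_k,0)$ by a stable segment and to $\Phi(0,b_k)$ by an unstable segment, both of flat length at most $\ell$. By Lemma~\ref{l.segment}, $|e^s(z_k)|$ and $|e^u(z_k)|$ are bounded, and $|\det F(z_k)|$ is bounded away from zero. So the angle between $E^s(z_k)$ and $E^u(z_k)$ is bounded away from zero.

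Passing to a subsequence, we find interior points $x$ of $I$ and $x'$ of $J$ such that $\Gamma^s(x)$ and $\Gamma^u(x')$ cross transversely at $y$. Moreover, $y$ is an interior point of both arcs.

\smallskip
\emph{Step 2: each family covers a neighborhood of $y$.}
For $w\in f^nI$, let $\gamma(w,\cdot)$ parametrize $W^s_{2\rho}(w)$ by arc length, continuously in $w$, with $\gamma(w,0)=w$. We claim that $\gamma$ is locally injective on $f^nI\times(-\rho,\rho)$.

Otherwise there are pairs $w_i\ne w_i'$ in $f^nI$, converging to a common point $w$, such that $w_i'=\gamma(w_i,t_i)$ with $|t_i|\le2\rho$. Since $\gamma(w,\cdot)$ is injective, $t_i\to0$. This contradicts the transversality of $f^nI$ and $E^s$.

By invariance of domain, $\gamma$ is a local homeomorphism at interior points. The same argument applies to $\Gamma^u$. So there is a neighborhood $N$ of $y$ such that each $z\in N$ lies on an arc of each family, and the angle between these two arcs at $z$ is bounded away from zero.

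\smallskip
\emph{Step 3: $N$ is contained in a block.}
Let $z\in N$. Apply Lemma~\ref{l.levinson} at $f^nz$ and pull back by $Df^{-n}$. We obtain $L_0^+\colon\R^2\to T_zM$ that satisfies \eqref{e.frame} for all nonnegative times, with a constant independent of $z$. The second column of $L_0^+$ spans the line of vectors with bounded forward orbit, which is the tangent line of $\Gamma^s$.

Let $L_0$ have as columns the unit tangent vectors of $\Gamma^u$ and $\Gamma^s$ at $z$. Then $L_0=L_0^+S$, where $S$ is lower triangular and $S^{\pm1}$ are uniformly bounded. The matrices $(D^kSD^{-k})^{\pm1}$ stay bounded for $k\ge0$. So $L_0$ satisfies \eqref{e.frame} for nonnegative times. By symmetry it does so for negative times as well. Thus $N\subset P(C')$ for some $C'$.

\smallskip
\emph{Step 4: $N$ is nonwandering.}
By Proposition~\ref{p.Omega}(\ref{i.dense}) and the local product structure, $W^s(O(p))$ meets $I$ in a dense subset, and $W^u(O(p))$ meets $J$ in a dense subset. The arcs corresponding to these points cross in a dense subset of $N$. Each crossing is a transverse homoclinic point of $O(p)$, hence nonwandering. So $N\subset\NW(f)$, and $y\in G$.
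\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.surfaces}(\ref{i.holder_case})]
Suppose that $\cR^*\cap\NW(f)$ is not meager. For some $k$, its points with spectrum of norm at least $1/k$ form a non-meager set. Lemma~\ref{l.baire} gives a nonzero spectrum with zero sum, so \eqref{e.star} holds.

By Proposition~\ref{p.complete}, $\Omega_0=\R^2/\Gamma$, where $\Gamma$ is a discrete group of maps $(a,b)\mapsto(\pm a+a_0,\pm b+b_0)$ acting freely. Some iterate $f^q$ fixes a point of $\Omega_0$. It lifts to a linear map $B=\diag(\pm e^{q\lambda},\pm e^{-q\lambda})$ that normalizes $\Gamma$.

The translation vectors of $\Gamma$ form a discrete $B$-invariant group, so no nonzero one lies on an axis. An element of $\Gamma$ with linear part $\diag(1,-1)$ or $\diag(-1,1)$ has as its square a translation along an axis. So it is an involution, and has a fixed point. An element with linear part $-\mathrm{Id}$ has a fixed point too. Hence $\Gamma$ consists of translations.

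The group $\Gamma$ is not trivial, since periodic points are dense in $\Omega_0$. It therefore contains independent vectors $v$ and $Bv$, and $\Omega_0$ is a torus. Being open and compact, $\Omega_0$ equals $M$. In the $C^1$ flat coordinates, $f$ is a hyperbolic affine map of this torus. Such a map has a fixed point, so it is conjugate by a translation to an automorphism.
\end{proof}

\subsection{Wandering points}

To obtain the second statement of the theorem, we rule out wandering points. The combination of quadrilaterals and Yomdin theory used below is borrowed from \cite{BCS}. For a $C^\infty$ surface diffeomorphism, we need the following four results.
\begin{enumerate}
\item[(a)] Lebesgue almost every point with $\limsup\frac1n\log\|Df^n_x\|>0$ lies in the basin of an ergodic SRB measure whose top exponent equals this limit superior \cite[Theorem~1]{Bur}. The basin of $\mu$ is the set of points whose empirical measures converge to $\mu$.
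\item[(b)] For each $a>0$, only finitely many ergodic SRB measures have top exponent larger than $a$. This is proved in \cite{BCS}; see also the introduction of \cite{Bur}.
\item[(c)] An ergodic measure $\mu$ with a positive exponent is SRB if and only if its entropy equals the sum of its positive exponents. In that case its unstable conditional measures have positive densities, and so $W^u(y)\subset\supp\mu$ for $\mu$-almost every $y$ \cite{LY}.
\item[(d)] For every $\eta>0$ there is $r>0$ with this property. Let $\sigma$ be a compact smooth arc, and let $\sigma'\subset\sigma$ be a Borel set whose first $n$ iterates all have diameter at most $r$. Then $f^n\sigma'$ has length at most $c(\sigma,\eta)e^{\eta n}$ \cite{Yom,Gro}.
\end{enumerate}

\begin{lemma}\label{l.wandering}
Let $f$ be a $C^\infty$ surface diffeomorphism, and suppose that \eqref{e.nested} holds with $\chi=(\lambda,-\lambda)$, $\lambda>0$. Then $U_j\subset\NW(f)$ for all large $j$.
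\end{lemma}

\begin{proof}
For large $j$, (a) and (b) show that almost every point of $U_j$ lies in the basin of a measure from a fixed finite list of ergodic SRB measures. If the basin of $\mu$ meets $U_j$, then $|\int\log|\det Df|\,d\mu|\le4/j$. As the list is finite, we may take $j$ so large that this integral vanishes for every measure of the list whose basin meets $U_j$. The two exponents of such a measure $\mu$ are opposite, so by (c) it is also an SRB measure for $f^{-1}$. Hence $\supp\mu$ contains both $W^u(y)$ and $W^s(y)$ for $\mu$-almost every $y$.

Suppose that $U_j$ contains a ball $V$ disjoint from $\NW(f)$. Choose $x\in V$ in the basin of such a measure $\mu$. All iterates of $V$ are disjoint from $\supp\mu$. Take $r$ as in (d), with $\eta=\lambda/2$.

Almost every point $y$ lies in an open disc of diameter less than $r$ whose boundary is contained in $\supp\mu$. Indeed, the conditional measures of $\mu$ are non-atomic. So almost every $y$ in a Pesin block of $\mu$ is accumulated by typical points of the block, from both sides, along $W^s(y)$ and along $W^u(y)$. The local invariant manifolds of four such points bound a small quadrilateral around $y$.

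The union of these discs is open and has full $\mu$-measure, so the orbit of $x$ visits it with frequency $1$. At the time of each visit, the connected set $f^nV$ is contained in one of the discs. Let us cut $V$ according to the itinerary, at the remaining times, through a fixed partition of $M$ of diameter less than $r$. We obtain $e^{o(n)}$ pieces whose first $n$ iterates have diameter at most $r$.

By (d), the length of $f^n\sigma$ is at most $e^{\lambda n/2+o(n)}$ for every smooth arc $\sigma\subset V$. However, if $\sigma$ is transverse to $E^s$, then \eqref{e.nested} shows that this length is at least $ce^{(\lambda-2/j)n}$. For large $j$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.surfaces}(\ref{i.smooth_case})]
If $\cR^*$ is not meager, then Lemmas~\ref{l.baire} and \ref{l.wandering} give \eqref{e.star}, after discarding finitely many of the balls. The proof of the first statement then shows that $f$ is $C^1$-conjugate to a linear Anosov map. A $C^1$ conjugacy between $C^\infty$ Anosov diffeomorphisms of $\mathbb T^2$ is $C^\infty$ \cite{Llave}.
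\end{proof}

\section{Volume-preserving diffeomorphisms in any dimension}\label{s.higher}

We say that $f$ is \emph{$u$-untwisted} if $\det(Df^n_p|_{E^u(p)})>0$ whenever $n\ge1$ and $p$ is a hyperbolic fixed point of $f^n$ with unstable dimension $u$. We say that $f$ is \emph{virtually $u$-untwisted} if some iterate of $f$ lifts to a $u$-untwisted map of a finite connected cover of $M$.

Holomorphic diffeomorphisms are untwisted, since complex linear maps have positive real determinant. A map with a dominated splitting on $M$ whose dominating bundle has dimension $u$ is virtually $u$-untwisted: pass to a cover on which this bundle is orientable. In particular, the condition is necessary for the second alternative of the theorem below.

We say that a volume-preserving map is \emph{exponentially mixing} if, with $m$ normalized, there are $c,a,r>0$ such that
\[
\Big|\int b\cdot b'\circ f^n\,dm-\int b\,dm\int b'\,dm\Big|\le ce^{-an}\|b\|_{C^r}\|b'\|_{C^r}
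\]
for all smooth functions $b,b'$ and all $n\ge0$.

\begin{theorem}\label{t.higher}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a closed connected manifold that preserves a smooth volume. Assume that $f$ is virtually $u$-untwisted or exponentially mixing. Then either $\cH_u$ is meager, or $f$ is Anosov, $\cH_u=M$, and $Df$ is completely regular.
\end{theorem}

We choose the Riemannian metric so that $m$ is the invariant volume. In Sections~\ref{ss.criterion} and \ref{ss.cohomology} we assume \eqref{e.star}.

\subsection{A criterion for uniform hyperbolicity}\label{ss.criterion}

Given an open set $B$, write $X_n\coloneqq\bigcup_{|k|\le n}f^k(B)$. We say that $B$ has \emph{$\delta$-fast returns} if, for all large $n$, every point of $X_{2n}$ is at distance at most $e^{-\delta n}$ from $X_n$.

\begin{proposition}\label{p.criterion}
For every $\delta>0$ there is $j_0$ with the following property. If $j\ge j_0$ and some ball $B\subset U_j$ has $\delta$-fast returns, then $f$ is Anosov.
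\end{proposition}

\begin{proof}
Let $X\coloneqq\overline\Omega$. By transitivity, $\bigcup_nX_n$ is dense in $X$. For large $n$ we have $\sum_{i\ge0}e^{-\delta2^in}\le2e^{-\delta n}$. So every $x\in X$ is within $3e^{-\delta n}$ of some point $w\in X_n$.

Put $\eps'\coloneqq2/j$. Then $w\in P(\chi,\eps',C_je^{\eps'n})$. Hence, for every unit vector $v\in T_wM$ and every $l\ge0$,
\[
\max\big(|Df^lv|,|Df^{-l}v|\big)\ge\tfrac12C_j^{-2}e^{-2\eps'n}e^{(\lambda-\eps')l}.
\]
Take $l=\lfloor\theta n\rfloor$, where $\theta\coloneqq\alpha\delta/(2\log\Lambda)$. If $j$ is so large that $2\eps'<\theta(\lambda-\eps')$, then the right-hand side tends to infinity with $n$. On the other hand, $\|Df^{\pm l}_x-Df^{\pm l}_w\|\to0$ uniformly, by \eqref{e.Lambda}. Fixing a large $n$, we obtain $l$ such that
\begin{equation}\label{e.quasi}
\max\big(|Df^lv|,|Df^{-l}v|\big)\ge2|v|\qquad\text{for all }v\in T_XM.
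\end{equation}

We conclude as in \cite{Mane}. Let $y\in\Omega$ and $v\in E^s(y)\setminus\{0\}$, and put $a_k\coloneqq|Df^{kl}v|$. If $a_{k+1}\ge2a_k$ for some $k$, then by \eqref{e.quasi} the same holds for all larger $k$. This is impossible, since $a_k\to0$. So $a_{k-1}\ge2a_k$ for every $k\in\Z$.

Thus $E^s$ is uniformly contracted over $\Omega$, and likewise $E^u$ is uniformly expanded. These properties pass to limits of the subspaces, so $X$ is a hyperbolic set. A transitive hyperbolic set with nonempty interior is the whole manifold \cite[Theorem~1]{Fisher}.
\end{proof}

\subsection{Correlations and cohomology}\label{ss.cohomology}

The main step in the proof of the theorem is the following.

\begin{proposition}\label{p.returns}
Suppose that $M$ is oriented, that $f$ preserves orientation and volume, and that $f$ is $u$-untwisted. Let $\delta\coloneqq\lambda/48$. Then, for every large $j$, some ball $B\subset U_j$ has $\delta$-fast returns.
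\end{proposition}

Fix $j$ so large that $U_j\subset\Omega$ and $\tau\coloneqq2d/j\le\delta/6$. We consider continuous differential forms whose distributional exterior derivative is continuous. Pull-back by $f$ preserves this class and commutes with $d$. Put
\[
\cT\coloneqq e^{-h}f^* .
\]
The sum of the $k$ largest entries of $\chi$ is $h$ if $k=u$, and is at most $h-\lambda$ if $k=u\pm1$. In a tempered frame, $Df^N_{f^iy}=L_{i+N}D^NL_i^{-1}$. So for $y\in U_j$, $i\in\Z$, $N\ge0$, and any form $\omega$,
\begin{equation}\label{e.growth}
|\cT^N\omega|(f^iy)\le c\,e^{\tau(|i|+|i+N|)}\,|\omega|(f^{i+N}y)\times
\begin{cases}1&\text{if }\deg\omega=u,\\ e^{-\lambda N}&\text{if }\deg\omega=u\pm1.\end{cases}
\end{equation}

The proposition will follow from three lemmas. The first is the only place where untwistedness is used.

\begin{lemma}\label{l.positive}
There are a ball $U$ with $\overline U\subset U_j$, smooth forms $\omega^u$ and $\omega^s$ of degrees $u$ and $s$, and constants $c,N_1$ with this property. If $N\ge N_1$ and $y,f^Ny\in U$, then
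\[
c^{-1}\le\frac{\cT^N\omega^u\wedge\omega^s}{dm}(y)\le c .
\]
\end{lemma}

\begin{proof}
Orient $E^u$ continuously on the ball $U_j$, and give $E^s$ the complementary orientation. If $U$ is small, there are smooth forms $\omega^u$ and $\omega^s$ that are positive on $E^u$ and $E^s$, respectively, over $\overline U$.

Let $y,f^Ny\in U$ with $N\geq1$. If $U$ is small enough, then the segment of orbit is shadowed by a point $p=f^Np\in U_j$. By \eqref{e.shadow}, the spaces $E^u(f^iy)$ and $E^u(f^ip)$ are as close as we wish, for all $0\le i\le N$. The orthogonal projections between them commute with $Df$ up to a small error. Since $\det(Df^N|_{E^u(p)})>0$, the map $Df^N\colon E^u(y)\to E^u(f^Ny)$ preserves orientation. By Proposition~\ref{p.Omega}(\ref{i.livsic}), its determinant is $e^{hN}$ up to a bounded factor.

Now evaluate $\cT^N\omega^u\wedge\omega^s$ on the union of positive orthonormal bases of $E^u(y)$ and $E^s(y)$. The term in which $\cT^N\omega^u$ receives all the unstable vectors lies between two positive constants. In every other term it receives a stable vector, so that term is at most $ce^{(\tau-2\lambda)N}$ in absolute value.
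\end{proof}

Let $Q(z)=\sum_\nu q_\nu z^\nu$ be the product of $z-1$ and the characteristic polynomial of the action of $\cT$ on $H^u(M;\R)$.

\begin{lemma}\label{l.hodge}
Let $\beta$ be a smooth $u$-form supported in $U_j$. For each $l\ge0$ we can write
\[
Q(\cT)\cT^l\beta=d\xi_l+\zeta_l,\qquad\|\xi_l\|_{C^0}\le ce^{\tau l},\quad\|\zeta_l\|_{C^0}\le ce^{(\tau-\lambda)l}.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the harmonic projection, and let $\cK$ be the composition of the codifferential with the Green operator of the Hodge Laplacian. Then $\omega=\Pi\omega+d\cK\omega+\cK d\omega$ for every current $\omega$ \cite{dR}. Both $\Pi$ and $\cK$ are bounded in the $C^0$ norm, because $\cK$ has an integrable kernel.

Let $\beta_l\coloneqq\cT^l\beta$. By \eqref{e.growth} with $i=-l$ and $N=l$,
\[
\|\beta_l\|_{C^0}\le ce^{\tau l},\qquad\|d\beta_l\|_{C^0}\le ce^{(\tau-\lambda)l}.
\]
The form $\beta_l-\cK d\beta_l$ is closed. By the Cayley--Hamilton theorem, its image under $Q(\cT)$ is exact. Hence $\Pi Q(\cT)\beta_l=\Pi Q(\cT)\cK d\beta_l$. So we can take
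\[
\xi_l\coloneqq\cK Q(\cT)\beta_l,\qquad\zeta_l\coloneqq\Pi Q(\cT)\cK d\beta_l+\cK Q(\cT)d\beta_l.\qedhere
\]
\end{proof}

The third lemma turns convergence in the mean into an exponential estimate. It does not need any information about the roots of $Q$ other than $1$. Write $Q(z)=(z-1)^{\nu_0}Q_1(z)$, where $\nu_0\ge1$ and $Q_1(1)\ne0$. Let $S$ be the shift on sequences.

\begin{lemma}\label{l.sequence}
Let $(x_i)_{i\ge0}$ be a bounded sequence such that $|(Q(S)x)_i|\le Ee^{-ai}$ for all $i$, where $a>0$. Then $(x_i)$ has a Ces\`aro limit $\bar x$, and
\[
|(Q_1(S)x)_i-Q_1(1)\bar x|\le(1-e^{-a})^{-\nu_0}Ee^{-ai}.
\]
\end{lemma}

\begin{proof}
Let $y\coloneqq Q_1(S)x$ and $\Delta\coloneqq S-1$. Suppose that $|(\Delta^\nu y)_i|\le E'e^{-ai}$ for some $\nu\ge1$. Then $\Delta^{\nu-1}y$ converges, with error at most $(1-e^{-a})^{-1}E'e^{-ai}$. If $\nu\ge2$, then the limit is zero, because $\Delta^{\nu-2}y$ is bounded. Descending from $\nu=\nu_0$, we find that $y$ converges with the stated error. Finally, the Ces\`aro means of $y$ and of $Q_1(1)x$ differ by $o(1)$.
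\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.returns}]
Take $U$ as in Lemma~\ref{l.positive} and a ball $B$ with $\overline B\subset U$. Fix smooth functions $b_0,b_2\colon M\to[0,1]$ as follows. The function $b_0$ is supported in $U$ and equals $1$ near $\overline B$. The function $b_2$ is supported in $B$ and is not identically zero. Put $\beta\coloneqq b_2\omega^u$.

Let $n$ be large, and let $x=f^kx_0$ with $x_0\in B$ and $0\le k\le2n$. We will show that $x$ is within $r\coloneqq e^{-\delta n}$ of $X_n$. Negative values of $k$ are handled by the same argument for $f^{-1}$. Indeed, since $f$ preserves the orientation of $M$, returns to $U$ preserve the orientation of $E^s$ as well. All constants below are independent of $n$, $k$, $x_0$, and of the index $i$.

\smallskip
\emph{Step 1: a weight concentrated at $x$.}
Choose a smooth function $b_1\colon M\to[0,1]$ supported in the open ball of radius $r$ about $x$, equal to $1$ on the ball of radius $r/2$, and with $|db_1|\le c/r$. Fix an integer $t\ge\max\{2,\,d(\delta+2\log\Lambda)/\delta\}$, and set
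\[
\Theta\coloneqq b_0\cdot(b_1\circ f^k),\qquad I\coloneqq\int\Theta^t\,dm .
\]
We have $\Theta=1$ on a ball of radius $cr\Lambda^{-2n}$ about $x_0$. So $I\ge c(r\Lambda^{-2n})^d$, and H\"older's inequality gives
\begin{equation}\label{e.weight}
\int\Theta^{t-1}\,dm\le cI^{1-1/t}\le c\,I\,e^{\delta n}.
\end{equation}
Consider the normalized correlations
\[
x_i\coloneqq\frac1I\int\Theta^t\;\cT^{k+i}\beta\wedge\omega^s\qquad(i\ge0).
\]
By Lemma~\ref{l.positive}, for large $i$ the number $x_i$ is comparable to $I^{-1}\int\Theta^t\cdot b_2\circ f^{k+i}\,dm$. So the sequence is bounded. By the ergodicity of $m|_\Omega$,
\begin{equation}\label{e.cesaro}
\liminf_{N\to\infty}\frac1N\sum_{i<N}x_i\ge c_0\coloneqq\frac{1}{c\,m(\Omega)}\int b_2\,dm>0 .
\end{equation}

\smallskip
\emph{Step 2: an approximate recurrence.}
Write $i=l+l'$ with $l=\lfloor i/2\rfloor$, and let $N\coloneqq k+l'$. By Lemma~\ref{l.hodge} and Stokes' theorem,
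\[
I\cdot(Q(S)x)_i=\int\Theta^t\,\cT^N\zeta_l\wedge\omega^s\ \pm\int\cT^N\xi_l\wedge d(\Theta^t\omega^s).
\]
By \eqref{e.growth}, the first integral is at most $cIe^{\tau(k+i)-\lambda l}$ in absolute value. For the second one, expand
\[
d(\Theta^t\omega^s)=\Theta^td\omega^s+t\Theta^{t-1}(b_1\circ f^k)\,db_0\wedge\omega^s+t\Theta^{t-1}b_0\,f^{k*}db_1\wedge\omega^s .
\]
The first two terms are bounded by $c\Theta^{t-1}$, and on $U$ we have $|\cT^N\xi_l|\le ce^{\tau(k+i)-\lambda N}$. For the third term we use the identity
\[
\cT^N\xi_l\wedge f^{k*}db_1=\cT^k\big(\cT^{l'}\xi_l\wedge db_1\big).
\]
Apply \eqref{e.growth} to $\cT^k$ in degree $u$ at $y\in U$, and to $\cT^{l'}$ in degree $u-1$ at $f^ky$. This bounds the form above, on $U$, by
\[
c\,e^{\tau k}\cdot e^{\tau(2k+l')-\lambda l'}\cdot e^{\tau l}\cdot e^{\delta n}=c\,e^{3\tau k+\tau i-\lambda l'+\delta n}.
\]
We have $3\tau k\le\delta n$ and $\tau\le\lambda/4$. Together with \eqref{e.weight}, these estimates give
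\begin{equation}\label{e.recurrence}
|(Q(S)x)_i|\le c\,e^{3\delta n}e^{-\lambda i/4}\qquad\text{for all }i\ge0 .
\end{equation}

\smallskip
\emph{Step 3: conclusion.}
By \eqref{e.recurrence}, Lemma~\ref{l.sequence} applies, and $\bar x\ge c_0$ by \eqref{e.cesaro}. Take $i=\lfloor n/2\rfloor$. Since $\delta=\lambda/48$, we obtain
\[
|(Q_1(S)x)_i|\ge|Q_1(1)|c_0-ce^{-\lambda n/16}>0
\]
for large $n$. So $x_{i'}\ne0$ for some $i'$ with $i\le i'\le i+\deg Q\le n$. The integrand defining $x_{i'}$ is then nonzero at some point $y$. For this point, $d(f^ky,x)<r$ and $f^{k+i'}y\in B$. Thus $f^ky\in X_n$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{t.higher}}

Suppose that $\cH_u$ is not meager. It suffices to prove that $f$ is Anosov. Indeed, $f$ is then transitive because it preserves volume, and Theorem~\ref{t.BPS} applies.

For some $k$, the points of $\cH_u$ all of whose exponents have modulus at least $1/k$ form a non-meager set. Since $\NW(f)=M$, Lemma~\ref{l.baire} gives \eqref{e.star}.

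Assume first that $f$ is virtually $u$-untwisted. Passing to iterates and finite covers keeps $\cH_u$ non-meager and does not affect the Anosov property. So we may assume that $f$ is $u$-untwisted and preserves an orientation of $M$. Propositions~\ref{p.returns} and \ref{p.criterion} show that $f$ is Anosov.

Assume now that $f$ is exponentially mixing, with constants $a$ and $r$. Take $\delta>0$ with $(d+r)\delta<a$. Let $B$ be any ball, and let $b'$ be a bump function supported in $B$. Around each point of $M$ there is a bump function $b$, supported in the ball of radius $e^{-\delta n}$, with $\int b\,dm\ge c^{-1}e^{-d\delta n}$ and $\|b\|_{C^r}\le ce^{r\delta n}$. Then $\int b\cdot b'\circ f^n\,dm>0$ for all large $n$, uniformly in the point. So every ball has $\delta$-fast returns, and Proposition~\ref{p.criterion} applies again. \qed

\section{Further discussion}\label{s.discussion}

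\subsection{The set of all regular points}

For nonuniformly hyperbolic volume-preserving maps, we obtain an all-or-meager result, in the terminology of \cite{BPS}, for the set $\cR$ itself.

\begin{corollary}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a closed connected manifold. Suppose that $f$ preserves a smooth volume, which is ergodic and has $u$ positive and $d-u$ negative exponents. Assume that $d=2$, or that $f$ is virtually $u$-untwisted, or that $f$ is exponentially mixing. Then either $\cR$ is meager, or $\cR=M$ and $f$ is an Anosov diffeomorphism with completely regular derivative.
\end{corollary}

\begin{proof}
By Theorems~\ref{t.surfaces} and \ref{t.higher}, it suffices to show that $\cR\setminus\cH_u$ is meager. Suppose it is not. Apply Lemma~\ref{l.baire}, taking for $S$ the closed set of spectra that are not hyperbolic with $u$ positive entries. Each $U_j$ has positive volume, so it contains a regular point whose spectrum is that of $m$. By \eqref{e.nested}, $\chi$ is the spectrum of $m$. This contradicts $\chi\in S$.
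\end{proof}

\begin{example}
An automorphism of a K3 surface is holomorphic and preserves a smooth volume. It is never Anosov, because holomorphic Anosov diffeomorphisms of compact complex surfaces live on tori \cite{Ghys}. By Theorem~\ref{t.higher}, its Pesin set is meager.
\end{example}

\subsection{The role of the hypotheses}

Zero exponents must be excluded in Theorem~\ref{t.higher}. The product of a linear Anosov map with the identity of a circle is not Anosov, and all its points are regular. Moreover, the conclusion of that theorem cannot be strengthened to smooth conjugacy with an algebraic model. De la Llave's examples on $\mathbb T^4$ are Anosov maps with constant periodic exponents that are not Lipschitz conjugate to a linear map \cite{Llave,MdL}.

Two cases remain open. We do not know whether Theorem~\ref{t.surfaces}(\ref{i.holder_case}) extends to wandering points in finite smoothness, since Lemma~\ref{l.wandering} relies on $C^\infty$ techniques. We also do not know whether Theorem~\ref{t.higher} holds for all volume-preserving diffeomorphisms when $d\ge3$. A counterexample would have an open ergodic component $\Omega$ as in Proposition~\ref{p.Omega}. Its unstable bundle would be non-orientable, and would remain so in every finite cover of $M$. The correlations in Section~\ref{ss.cohomology} could then cancel, and the cohomology of $M$ would no longer control them.

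\end{document}
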